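# A short proof of the shuffle presentation of the spherical Hall algebra of a weighted projective curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin showed that the constant term map identifies the spherical Hall algebra of parabolic bundles on a curve over a finite field with a shuffle algebra. We give a short proof, for every genus and all weights, that uses only bundles. It consists of one double count of pairs of subbundles and one count of lattices in a plane. The Yang–Baxter equation for the kernel then follows from duality, without computation. We also correct the printed formula for the kernel.

## 1. Introduction

**Previous work.** Kapranov [Kap] began the study of Hall algebras of curves. Schiffmann and Vasserot [SV] presented the spherical Hall algebra of ordinary vector bundles as a shuffle algebra. The extension to parabolic bundles is the main theorem of Lin [L, Theorem 1.3 and §4.4]. Sala and Schiffmann [SS] treat one marked point in the language of root stacks and braided vector spaces.

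These works use the Hall algebra of all coherent sheaves and its Hecke operators. Lin's proof needs:

- Green's bialgebra theorem;
- the Hall algebras of torsion sheaves, described by symmetric functions and cyclic quivers;
- their Hecke action on line bundles;
- the full coproduct of the rank-one generators.

There is also an adelic method, based on the constant term formula for Eisenstein series and on intertwining operators. It is carried out for number rings in [KSV, LM].

**What is new.** We prove Lin's theorem, including injectivity and compatibility with the coproduct, without any of these tools. We commute multiplication by one bundle past the adjoint of multiplication by another (Proposition 2). The resulting relation involves only bundles. For line bundles its coefficients form an Euler product (Lemmas 3 and 4), and it is the recursion satisfied by the shuffle product. Induction then handles all ranks at once. We also prove associativity of the shuffle product, which [L] asserts without proof.

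The outside inputs are textbook facts: coherent cohomology and Riemann–Roch on an ordinary curve, finiteness of $\operatorname{Pic}^0$, rationality of the zeta function, and the basic theory of reduced words in the symmetric group.

The kernel printed in the arXiv version of [L] is incorrect already in rank two on $\mathbb P^1$. We prove the theorem with the only kernel for which it can hold; §6 gives the comparison. Its local factors are Jimbo's trigonometric $R$-matrices [J], and we claim no novelty for them.

**Sources of the ideas.** Counting pairs of subobjects is the idea behind Green's formula [G]. Our relation is modelled on Kashiwara's $q$-boson relation [Kas], and its link with shuffles on Rosso's work [Ro]. The lattice count is an elementary form of the rank-one Gindikin–Karpelevich–Casselman computation [C]. The arguments for injectivity and for the coproduct identity are the usual ones [SV, L].

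## 2. Definitions and statement

Let $X$ be a smooth, projective, geometrically connected curve of genus $g$ over $\mathbb F_q$. Let $K$ be its function field and $\zeta(u)=\prod_x(1-u^{\deg x})^{-1}$ its zeta function. Fix $v$ with $v^2=q^{-1}$, a finite set $S\subset X(\mathbb F_q)$, and integers $w_p\ge1$ for $p\in S$. Put $w_x=1$ at all other closed points, and $q_x=q^{\deg x}$.

### 2.1. Parabolic bundles

A *parabolic bundle* $E$, or simply a *bundle*, is a finite-dimensional $K$-vector space $E_K$ with an increasing chain of $\mathcal O_{X,x}$-lattices $E_{x,c}$, $c\in\frac1{w_x}\mathbb Z$, at each closed point $x$. We require that $E_{x,c-1}=\mathfrak m_xE_{x,c}$ and that the $E_{x,0}$ be the stalks of a vector bundle. (Lin's sheaf $E_{\mathbf a}$ has stalk $E_{p,a_p/w_p}$ at $p\in S$.)

Morphisms are linear maps respecting the chains. A *subbundle* is a subspace with the intersected lattices. The quotient carries the image lattices.

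A *divisor* is a finite sum $A=\sum a_xx$ with $a_x\in\frac1{w_x}\mathbb Z$. Put $E(A)_{x,c}=E_{x,c+a_x}$. Every line bundle is isomorphic to some $\mathcal O(A)$, where
$$\mathcal O(A)_{x,c}=\{\ell\in K:\operatorname{ord}_x\ell\ge-a_x-c\}.$$

We recall four standard facts, with their proofs.

**(B1) Exact sequences split locally.** Lift a basis of $E_{x,0}/E_{x,-1}$ adapted to the flag of intermediate lattices. This writes the chain at $x$ as a direct sum of rank-one chains. A surjection onto $E$ is split at $x$ by lifting each basis vector to the lattice with the same index. The splitting extends to a neighbourhood of $x$.

**(B2) The Euler form.** Let $\mathcal Hom(G,F)$ be the vector bundle on $X$ whose stalk at $x$ consists of the linear maps respecting the chains at $x$. Its $H^0$ is $\operatorname{Hom}(G,F)$. By (B1) it is exact in each variable, and Čech cocycles identify its $H^1$ with $\operatorname{Ext}^1(G,F)$. So these groups are finite, and $\langle G,F\rangle=\dim\operatorname{Hom}(G,F)-\dim\operatorname{Ext}^1(G,F)$ is biadditive. Riemann–Roch gives
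$$\langle\mathcal O(A),\mathcal O(B)\rangle=1-g+\sum_x\lfloor b_x-a_x\rfloor\deg x.\tag{1}$$

**(B3) If $F\to F'$ is surjective over $K$, then $\operatorname{Ext}^1(G,F)\to\operatorname{Ext}^1(G,F')$ is surjective.** The cokernel of $\mathcal Hom(G,F)\to\mathcal Hom(G,F')$ has finite support. On a curve, $H^1$ is right exact and vanishes on such sheaves.

**(B4) Duality.** Define $E^\vee$ on the dual space by $E^\vee_{x,c}=\mathcal Hom(E,\mathcal O(cx))_x$. Then $\mathcal O(A)^\vee=\mathcal O(-A)$. By (B1), $E\mapsto E^\vee$ is an exact contravariant involution.

Let $\Lambda$ be the abelian group generated by $z$ and the $t_p$, $p\in S$, with relations $t_p^{w_p}=z$. Each element is uniquely of the form $z^d\prod_pt_p^{i_p}$ with $0\le i_p<w_p$. We call $i_p$ its *colour* at $p$. At points outside $S$ every element has colour $0$.

The *type* of the line bundle $\mathcal O(A)$ is
$$[A]=\prod_{x\notin S}z^{a_x\deg x}\prod_{p\in S}t_p^{w_pa_p}\in\Lambda.$$
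This records Lin's multi-degree. There are $|\operatorname{Pic}^0X|$ line bundles of each type. Put $V=\mathbb C[\Lambda]$. The monomial $z^d\prod t_p^{i_p}$ is Lin's basis vector $z^d\otimes\bigotimes v_p^{(i_p)}$.

### 2.2. The Hall algebra

Let $H$ be the space of finitely supported complex functions on isomorphism classes of bundles, graded by rank. Write $1_E$ for the characteristic function of $E$, and $\operatorname{aut}E=|\operatorname{Aut}E|$. The product, coproduct and positive definite Hermitian form are
$$(ff')(E)=\sum_{F\subset E}v^{-\langle E/F,F\rangle}f(E/F)f'(F),$$
$$\Delta f(G,F)=v^{\langle G,F\rangle}\operatorname*{Avg}_{\xi\in\operatorname{Ext}^1(G,F)}f(E_\xi),\qquad (f,f')=\sum_E\frac{f(E)\overline{f'(E)}}{\operatorname{aut}E}.$$
Here $F\subset E$ runs over subbundles, $E_\xi$ is the middle term of $\xi$, and Avg is the uniform average. The product is associative, since both bracketings give the same sum over two-step flags.

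Let $e_\lambda$ be the sum of the $1_L$ over line bundles of type $\lambda$. The *spherical Hall algebra* $U$, denoted $\mathbf U^>$ in [L], is the subalgebra generated by the $e_\lambda$.

For a bundle $M$, put $\partial_Mf=\Delta f(\,\cdot\,,M)\in H$. The *constant term* of an element $f$ of rank $r$ is the function
$$Jf(M_1,\dots,M_r)=\partial_{M_1}\cdots\partial_{M_r}f\in\mathbb C$$
on $r$-tuples of line bundles. These are Lin's maps: his projection $\varpi$ discards the Cartan factors and restricts functions to bundles, so $\Delta=(\varpi\otimes\varpi)\widetilde\Delta$ and $J=\varpi^{\otimes r}\widetilde\Delta_{1,\dots,1}$.

If a function $\psi$ on $r$-tuples of line bundles depends only on their types, we identify it with the formal sum $\sum\psi(\mu_1,\dots,\mu_r)\,\mu_1\otimes\dots\otimes\mu_r$.

### 2.3. The shuffle algebra

Write $z_i$ for $z$ in the $i$th slot of $V^{\otimes r}$. Let $\widehat V_r$ consist of finite sums of elements of $V^{\otimes r}$ multiplied by power series in $z_1/z_2,\dots,z_{r-1}/z_r$. In $V\otimes V$ put $u=z_1/z_2$ and $y_p=t_p\otimes t_p^{-1}$, so that $y_p^{w_p}=u$. Set
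$$h(u)=v^{2g-2}\frac{\zeta(u)}{\zeta(v^2u)}.$$
If $\lambda,\alpha\in\Lambda$ have colours $i_p,j_p$ respectively, define
$$\Gamma(\lambda\otimes\alpha)=h(u)\prod_{p:\ i_p\ne j_p}\frac{v(1-u)+(1-v^2)\,y_p^{\overline{j_p-i_p}}}{1-v^2u}\;(\lambda\otimes\alpha).\tag{2}$$
The bar denotes the least nonnegative residue modulo $w_p$. The operator $\Gamma$ is linear over $\mathbb C[z_1^{\pm1},z_2^{\pm1}]$. In the basis given by the colours, its entries are rational functions of $u$ that are regular at $0$.

A permutation $\sigma$ acts on $V^{\otimes r}$ by moving slot $i$ to slot $\sigma(i)$. Let $s_i=(i,i+1)$, and let $\Gamma^{ij}$ be $\Gamma$ acting in slots $i,j$. After extending coefficients to $\mathbb C(z_1,\dots,z_r)$ we have operators $T_i=\Gamma^{i,i+1}s_i$.

Choose a reduced word $\sigma=s_{i_1}\cdots s_{i_l}$ for each $\sigma$. Moving the permutations to the right gives
$$T_{i_1}\cdots T_{i_l}=\Gamma_\sigma\,\sigma,$$
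where $\Gamma_\sigma$ is an ordered product of the $\Gamma^{ij}$ with $i<j$ and $\sigma^{-1}(i)>\sigma^{-1}(j)$. Define a product on $\mathbf{Sh}=\bigoplus_{r\ge0}\widehat V_r$ by
$$P\star Q=\sum_\sigma\Gamma_\sigma\,\sigma(P\otimes Q),\qquad P\in\widehat V_r,\quad Q\in\widehat V_s.\tag{3}$$
The sum is over $(r,s)$-shuffles, the permutations increasing on the first $r$ letters and on the last $s$ letters. Every series that occurs is in ratios $z_i/z_j$ with $i<j$, so the result lies in $\widehat V_{r+s}$.

**Theorem 1.**

1. *The product $\star$ is associative and does not depend on the reduced words.*
2. *The constant term is an injective algebra homomorphism $J:U\to\mathbf{Sh}$ with $J(e_\lambda)=\lambda$. Hence it identifies $U$ with the subalgebra of $\mathbf{Sh}$ generated by $V$.*
3. *For $f\in U$, the function $\Delta f$ lies in $U$ in each variable. If $f$ has rank $r+s$, then $J\otimes J$ sends the rank $(r,s)$ part of $\Delta f$ to the deconcatenation of $Jf$ after the $r$th slot.*

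## 3. The exchange relation

We use Riedtmann's counting formula [Ri]. For a finitely supported function $\Phi$ on isomorphism classes of pairs $F\subset E$,
$$\sum_E\frac1{\operatorname{aut}E}\sum_{F\subset E}\Phi(F\subset E)=\sum_{F,G}\frac{v^{2\langle G,F\rangle}}{\operatorname{aut}F\operatorname{aut}G}\operatorname*{Avg}_{\xi\in\operatorname{Ext}^1(G,F)}\Phi(F\subset E_\xi).\tag{4}$$
To see this, count exact sequences $0\to F\to E\to G\to0$ with fixed terms. Each subbundle of $E$ isomorphic to $F$, with quotient isomorphic to $G$, arises from $\operatorname{aut}F\operatorname{aut}G$ sequences. Each class $\xi$ with $E_\xi\cong E$ arises from $\operatorname{aut}E/|\operatorname{Hom}(G,F)|$ sequences. Finally, $|\operatorname{Ext}^1(G,F)|/|\operatorname{Hom}(G,F)|=v^{2\langle G,F\rangle}$.

Formula (4) shows that the product and coproduct are adjoint:
$$(f,f'f'')=(\Delta f,f'\otimes f''),\qquad\text{so}\qquad(\partial_Mf,f')=\operatorname{aut}M\cdot(f,f'1_M).\tag{5}$$
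Iterating gives
$$Jf(M_1,\dots,M_r)=(q-1)^r\,(f,1_{M_1}\cdots1_{M_r}).\tag{6}$$

A *join* of bundles $L$ and $M$ is a bundle $F$ with embeddings of $L$ and $M$ as subbundles, such that $F_K=L_K+M_K$. For a join write
$$L'=F/M,\qquad M'=F/L.$$

**Proposition 2.** *For all bundles $L,M$ and all $f\in H$,*
$$\partial_M(f1_L)=\sum_F\frac{\operatorname{aut}L'}{\operatorname{aut}L}\;v^{-\langle M',L\rangle-\langle L',M\rangle}\,(\partial_{M'}f)\,1_{L'}.$$
*The sum is over isomorphism classes of joins, and only finitely many terms are nonzero.*

*Proof.* We may assume that $f$ is real. For any real $f'\in H$, formula (5) gives $(\partial_M(f1_L),f')=\operatorname{aut}M\cdot(f1_L,f'1_M)$. By the definition of the product, this is
$$\frac1{\operatorname{aut}L}\sum_E\frac1{\operatorname{aut}E}\sum_{L\hookrightarrow E\hookleftarrow M}v^{-\langle E/L,L\rangle-\langle E/M,M\rangle}f(E/L)f'(E/M),$$
where the inner sum is over pairs of embeddings as subbundles.

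Group the pairs by the subbundle $F\subset E$ with $F_K=L_K+M_K$, and apply (4). The group $\operatorname{Aut}F$ acts freely on the pairs spanning $F_K$. So the factor $1/\operatorname{aut}F$ turns the sum over $F$ and these pairs into a sum over joins. With $G=E/F$, biadditivity gives
$$2\langle G,F\rangle-\langle E/L,L\rangle-\langle E/M,M\rangle=\langle G,M'\rangle+\langle G,L'\rangle-\langle M',L\rangle-\langle L',M\rangle.$$
The expression therefore becomes
$$\sum_{\text{joins }F}\frac{v^{-\langle M',L\rangle-\langle L',M\rangle}}{\operatorname{aut}L}\sum_G\frac{v^{\langle G,M'\rangle+\langle G,L'\rangle}}{\operatorname{aut}G}\operatorname*{Avg}_{\xi\in\operatorname{Ext}^1(G,F)}f(E_\xi/L)\,f'(E_\xi/M).$$

The extensions $E_\xi/L$ and $E_\xi/M$ are the two components of the image of $\xi$ under
$$\operatorname{Ext}^1(G,F)\longrightarrow\operatorname{Ext}^1(G,M')\oplus\operatorname{Ext}^1(G,L').$$
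Since $F_K=L_K+M_K$, the map $F\to M'\oplus L'$ is surjective over $K$. By (B3) the displayed homomorphism is surjective, so the average of the product is the product of the averages. The sum over $G$ is thus
$$(\partial_{M'}f,\partial_{L'}f')=\operatorname{aut}L'\cdot\big((\partial_{M'}f)1_{L'},f'\big).$$
As $f'$ is arbitrary, the identity follows. A join contributes only if it occurs inside some $E$ with $f(E/L)\ne0$. There are finitely many such joins because Hom and $\operatorname{Ext}^1$ are finite. ∎

## 4. Joins of two line bundles

For $\lambda,\mu\in\Lambda$ and a divisor $D=\sum n_xx\ge0$, put $C_{\lambda,\mu}(D)=v^{2g-2}\prod_xC_x$, where $C_x$ is given by this table.

| Colours of $\lambda$ and $\mu$ at $x$ | $n_x=0$ | $n_x>0$ |
|---|---|---|
| equal | $1$ | $1-q_x^{-1}$ |
| different | $v$ | $0$ |

**Lemma 3.** *If $L,M$ are line bundles of types $\lambda,\mu$, then*
$$\partial_M(f1_L)=\delta_{L,M}\,f+\sum_{D\ge0}C_{\lambda,\mu}(D)\,(\partial_{M(D)}f)\,1_{L(D)}.$$

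*Proof.* Apply Proposition 2. Joins of rank one exist only if $L\cong M$. There are then $q-1$ of them, and each contributes $f/(q-1)$.

Write $L=\mathcal O(A)$ and $M=\mathcal O(B)$. A join of rank two is a bundle structure $F$ on $K^2$ that induces $L$ and $M$ on the two axes. Then $F/L=M(D)$ for a unique $D\ge0$. We count the joins with a given $D$, one point $x$ at a time.

Write $a,b,n$ for $a_x,b_x,n_x$. By (B1), the chains with subchain $L$ and quotient $M(D)$ are
$$F_{x,c}=\{(\ell,m)\in K^2:\ \operatorname{ord}(\ell-\phi m)\ge-a-c,\ \ \operatorname{ord}m\ge-b-n-c\},\qquad\phi\in K.$$
Two elements $\phi,\phi'$ give the same chain exactly when $\operatorname{ord}(\phi-\phi')\ge b-a+n$. Setting $\ell=0$, we see that the chain induces $M$ on the second axis exactly when
$$\min(a+\operatorname{ord}\phi,\ b+n)=b.$$

- If $n=0$, this says that $\phi$ is equivalent to $0$. There is one chain, the direct sum.
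- If $n>0$, it says that $\operatorname{ord}\phi=b-a$. This requires $b-a\in\mathbb Z$, that is, equal colours. There are then $q_x^{\lceil n\rceil}(1-q_x^{-1})$ chains, one for each unit of $\mathcal O_{X,x}/\mathfrak m_x^{\lceil n\rceil}$.

In both cases $F_{x,c}$ projects onto $\{\ell:\operatorname{ord}\ell\ge-a-n-c\}$. Hence $F/M=L(D)$. The choices at different points are independent, and the chain is the direct sum outside the support of $D$. So the number of joins is the product of the local counts.

By (1), each of these joins has weight
$$v^{-\langle M(D),L\rangle-\langle L(D),M\rangle}=v^{2g-2}\prod_xv^{-(\lfloor a-b-n\rfloor+\lfloor b-a-n\rfloor)\deg x}.$$
The factor at $x$ is $q_x^{-\lceil n\rceil}$ if the colours are equal. It is $v$ if they differ and $n=0$. Multiplying the local counts by these factors gives the table. ∎

**Lemma 4.** *For $\lambda,\alpha\in\Lambda$,*
$$\Gamma(\lambda\otimes\alpha)=\sum_{D\ge0}C_{\lambda,\alpha[D]^{-1}}(D)\;\lambda[D]\otimes\alpha[D]^{-1}.$$

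*Proof.* The right side is $v^{2g-2}(\lambda\otimes\alpha)$ times an Euler product. Let $i,j$ be the colours of $\lambda,\alpha$ at $x$. The colour of $\alpha[D]^{-1}$ is $j-w_xn_x$ modulo $w_x$. So a value $n_x>0$ contributes exactly when $w_xn_x\equiv j-i\pmod{w_x}$.

If $i=j$, the factor at $x$ is
$$1+(1-q_x^{-1})\frac{u^{\deg x}}{1-u^{\deg x}}=\frac{1-(v^2u)^{\deg x}}{1-u^{\deg x}},$$
which is the Euler factor of $\zeta(u)/\zeta(v^2u)$. If $i\ne j$, then $x=p\in S$ and the factor is
$$v+(1-v^2)\frac{y_p^{\overline{j-i}}}{1-u}=\frac{1-v^2u}{1-u}\cdot\frac{v(1-u)+(1-v^2)y_p^{\overline{j-i}}}{1-v^2u}.$$
Taking the product over $x$ gives (2). ∎

## 5. Proof of Theorem 1

**Step 1: the two products satisfy the same recursion.** Sum Lemma 3 over all $L$ of type $\lambda$. The map $L\mapsto L(D)$ is a bijection onto the line bundles of type $\lambda[D]$. By induction on rank, $\partial_M$ therefore preserves $U$, and its restriction to $U$ depends only on the type $\mu$ of the line bundle $M$. Calling this restriction $\partial_\mu$, we have
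$$\partial_\mu(fe_\lambda)=\delta_{\lambda,\mu}f+\sum_{D\ge0}C_{\lambda,\mu}(D)\,(\partial_{\mu[D]}f)\,e_{\lambda[D]}.\tag{7}$$
In particular $Jf$ depends only on types. Define $d_\mu$ on formal sums by $P=\sum_\mu d_\mu P\otimes\mu$. Then $d_\mu J=J\partial_\mu$ by the definition of $J$.

Let $P\in\widehat V_r$ with $r\ge1$. The $(r,1)$-shuffles are $1$ and $s_is_{i+1}\cdots s_r$ for $1\le i\le r$, and each has a unique reduced word. Reading each product of $T$'s as $\Gamma_\sigma\sigma$, we get
$$P\star\lambda=P\otimes\lambda+(1+T_{r-1}+T_{r-2}T_{r-1}+\dots+T_1\cdots T_{r-1})\,T_r(P\otimes\lambda).$$
By Lemma 4,
$$T_r(P\otimes\lambda)=\sum_\mu\sum_{D\ge0}C_{\lambda,\mu}(D)\;d_{\mu[D]}P\otimes\lambda[D]\otimes\mu.$$
The inner sum is finite because the exponent of $z_r$ in $P$ is bounded above. The operator in parentheses acts on the first $r$ slots as $Q\otimes\beta\mapsto Q\star\beta$. Hence
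$$d_\mu(P\star\lambda)=\delta_{\lambda,\mu}P+\sum_{D\ge0}C_{\lambda,\mu}(D)\,(d_{\mu[D]}P)\star(\lambda[D]).\tag{8}$$
Now compare (7) and (8). Starting from $J(e_\lambda)=\lambda$, induction on rank gives $J(U)\subset\mathbf{Sh}$ and
$$J(fe_\lambda)=J(f)\star\lambda\qquad(f\in U).\tag{9}$$

**Step 2: associativity.** Define $N_r(\lambda_1\otimes\dots\otimes\lambda_r)=J(e_{\lambda_1}\cdots e_{\lambda_r})$. By (9), $N_2=1+T_1$ and
$$N_3=(1+T_2+T_1T_2)(1+T_1)=1+T_1+T_2+T_1T_2+T_2T_1+T_1T_2T_1.$$
Let $\omega(\lambda_1\otimes\dots\otimes\lambda_r)=\lambda_r^{-1}\otimes\dots\otimes\lambda_1^{-1}$. This involution permutes the ratios $z_i/z_{i+1}$, so it respects series expansions.

By (B4), $f^\vee(E)=f(E^\vee)$ defines an isometric anti-automorphism of $H$ with $e_\lambda^\vee=e_{\lambda^{-1}}$. By (6), $N_r$ therefore commutes with $\omega$. The case $r=2$ shows that $\omega$ commutes with $T_1$ on two slots. So on three slots, conjugation by $\omega$ exchanges $T_1$ and $T_2$. The case $r=3$ now gives
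$$T_1T_2T_1=T_2T_1T_2.$$

Clearly $T_iT_j=T_jT_i$ for $|i-j|>1$. Any two reduced words for $\sigma$ are related by braid moves, so $\Gamma_\sigma$ does not depend on the word. Hence $\Gamma_{\sigma\tau}=\Gamma_\sigma\cdot\sigma\Gamma_\tau\sigma^{-1}$ whenever the lengths of $\sigma$ and $\tau$ add.

A shuffle of three blocks is uniquely a shuffle of the first two followed by a shuffle with the third, and the lengths add. The same holds starting with the last two blocks. So both $(P\star Q)\star R$ and $P\star(Q\star R)$ equal $\sum_\sigma\Gamma_\sigma\sigma(P\otimes Q\otimes R)$, summed over shuffles of three blocks. This proves part 1.

**Step 3: the isomorphism.** Since the $e_\lambda$ generate $U$, formula (9) and associativity show that $J$ is a homomorphism onto the subalgebra generated by $V$. If $f\in U$ and $Jf=0$, then $f$ is orthogonal to $U$ by (6). Thus $(f,f)=0$ and $f=0$. This proves part 2.

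**Step 4: the coproduct.** By (6) and (5), the value of $(J\otimes J)\Delta f$ at $(M_1,\dots,M_r;M_{r+1},\dots,M_{r+s})$ is
$$(q-1)^{r+s}\big(\Delta f,\ 1_{M_1}\cdots1_{M_r}\otimes1_{M_{r+1}}\cdots1_{M_{r+s}}\big)=Jf(M_1,\dots,M_{r+s}).$$
This is the deconcatenation identity.

It remains to show that $\Delta f$ lies in $U$ in each variable. Apply Proposition 2 to any bundle $M$ and a line bundle $L$ of type $\lambda$. A join has either $L'=0$ or $F_K=L_K\oplus M_K$. In the second case $L'=L(D)$ for some $D$, and $M'$ is a bundle structure on $M_K$. For given $D$ and $M'$, the number of such joins is a product of local counts, so it depends on $L$ only through $\lambda$. The same is true of their weight, by (1) and biadditivity.

Summing over $L$, we find that $\partial_M(fe_\lambda)$ is a linear combination of elements $\partial_{M'}f$ and $(\partial_{M'}f)e_{\lambda[D]}$. By induction on rank, $\partial_MU\subset U$ for every $M$. This is the claim for the first variable. The claim for the second follows from $\Delta f(G,F)=\Delta(f^\vee)(F^\vee,G^\vee)$ and $U^\vee=U$. ∎

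## 6. Comparison with the printed formula

In our notation, the kernel printed in [L] multiplies $\lambda\otimes\alpha$ by
$$h(u)\prod_{p\in S}\left(\frac{v(1-u)}{1-v^2u}+y_p^{\overline{j_p-i_p}}\right).$$
Formula (2) differs in two ways. The product is restricted to the points where the colours differ, as it already is in Lin's own rank-two computation. Also, the second summand has the coefficient $(1-v^2)/(1-v^2u)$.

These changes are forced. Any presentation of the form (3) gives $J(e_\alpha e_\lambda)=\alpha\otimes\lambda+\Gamma(\lambda\otimes\alpha)$, so $J$ determines $\Gamma$.

Here is a check that does not use our proof. Take $X=\mathbb P^1$, $S=\{p\}$ and $w_p=2$. Let $L=\mathcal O(p/2)$, which has type $t=t_p$. Then $\mathcal Hom(L,\mathcal O)=\mathcal O_{\mathbb P^1}(-1)$ and $\mathcal Hom(\mathcal O,L)=\mathcal O_{\mathbb P^1}$. So $\langle L,\mathcal O\rangle=0$, and the only extension of $L$ by $\mathcal O$ is $\mathcal O\oplus L$. It has exactly $q$ subbundles isomorphic to $\mathcal O$, namely the graphs of the maps $\mathcal O\to L$.

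Thus $e_te_1=q\,1_{\mathcal O\oplus L}$, and the coefficient of $t\otimes1$ in $J(e_te_1)$ is $q$. Since $h(0)=q$, formula (2) gives $1+q(1-v^2)=q$. The printed kernel gives $1+q$.

Finally, [L] orders the factors of $\Gamma_\sigma$ lexicographically. This agrees with (3) for products $P\star\lambda$, which already determine the algebra generated by $V$. For other products, associativity requires the order given by a reduced word. For example, $T_2T_1=\Gamma^{23}\Gamma^{13}s_2s_1$.
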